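\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Dc}{\mathcal D}\newcommand{\Lc}{\mathcal L}\newcommand{\Mc}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\mul}{mul}

\title[Kronecker forms of port-Hamiltonian DAEs]{The Kronecker forms of port-Hamiltonian differential-algebraic equations}
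\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Kronecker forms of all real or complex matrix pencils that arise from the product of a dissipative and a symmetric linear relation. Neither regularity, maximality nor nonnegativity is assumed. For self-adjoint energy relations we compute the least possible number of negative squares. For nonnegative ones, the answer is a single inequality involving the number of zero rows. This extends a theorem of {\sc Gernandt}, {\sc Haller} and {\sc Reis} to a classification of their whole class, and it also classifies the pencils of {\sc Maschke} and {\sc van der Schaft} and those of {\sc Mehl}, {\sc Mehrmann} and {\sc Wojtylak}.
\end{abstract}

\maketitle

\section{Introduction}

A port-Hamiltonian model describes separately how a system stores energy and how this energy is exchanged and dissipated. For a linear differential-algebraic equation (DAE) $\frac{\rm d}{{\rm d}t}Ez=Az$ with $E,A\in\K^{n\times m}$, $\K\in\{\R,\C\}$, {\sc Gernandt}, {\sc Haller} and {\sc Reis} \cite{GHR} express this separation as
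\begin{equation}\label{fac}
\ran\begin{bmatrix}E\\A\end{bmatrix}=\Dc\Lc ,
\end{equation}
where $\Dc$ is a dissipative and $\Lc$ a symmetric linear relation in $\K^n$. The geometric approach of {\sc Maschke} and {\sc van der Schaft} \cite{SM} is the case of skew-adjoint $\Dc$ and self-adjoint $\Lc$. The approach of {\sc Mehl}, {\sc Mehrmann} and {\sc Wojtylak} \cite{MMW18}, namely
\begin{equation}\label{mmw}
A=DQ,\qquad Q^*E=E^*Q,\qquad D+D^*\le0,
\end{equation}
is the case where $\Dc$ is the graph of a matrix.

The main result of \cite{GHR}, Theorem~6.6, assumes that $\Dc$ is maximally dissipative and $\Lc$ is maximally nonnegative. It states that $sE-A$ then has no eigenvalue with positive real part, that the nonzero imaginary eigenvalues are semi-simple, that the Jordan blocks at $0$ and $\infty$ have size at most two, and that the column and row minimal indices are at most one and zero, respectively. For square pencils \eqref{mmw} with $Q^*E\ge0$ and regular $sE-Q$, the same conditions are necessary and sufficient \cite[Thm.~3.1]{MMW22}. Regular pencils are treated in \cite{FMPSW,GH,MS}.

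Less is known without these hypotheses. {\sc Dronka} \cite{Dr} studies \eqref{mmw} with $Q^*E\ge0$ and possibly singular $sE-Q$. She shows that blocks of every type and size occur, though not in every combination, and obtains a partial characterization. {\sc Reis} and {\sc Winkler} \cite{RW} classify the complex relations that are self-adjoint in a nondegenerate indefinite inner product. Up to the factor $\imath$, this is \eqref{fac} with skew-adjoint $\Dc$ and with $\Lc$ the graph of an invertible Hermitian matrix.

In this article we remove all three hypotheses of \cite[Thm.~6.6]{GHR}, singly or together, and give conditions that are necessary and sufficient:
\begin{enumerate}
\item[(i)] A factorization \eqref{fac} exists if, and only if, the column minimal indices, each lowered by at most two, are dominated in a weighted sense by the row minimal indices.
\item[(ii)] Both factors can be chosen maximal if, and only if, the two sequences of indices interlace. In (i) and (ii) we give the least number of negative squares of a self-adjoint $\Lc$.
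\item[(iii)] $\Lc$ can be chosen nonnegative if, and only if, an explicit sum over the Kronecker blocks is at most $n-\rk[E,A]$.
\end{enumerate}
Each statement has a version for \eqref{mmw}. That of (iii) completes the characterization begun in \cite{Dr}.

Sections~\ref{s:pen} and~\ref{s:rel} contain preliminaries. In Section~\ref{s:mult} we replace the pair $(\Dc,\Lc)$ by one matrix, called a multiplier, and in Section~\ref{s:con} we construct multipliers. The classification is stated and proved in Section~\ref{s:main}. Two technical proofs are deferred to the appendix.

\section{Preliminaries on matrix pencils}\label{s:pen}

By Kronecker's theorem \cite[Chap.~XII]{Ga}, a complex pencil is equivalent to a direct sum, unique up to order, of the following blocks. We describe them by their \emph{columns} $z_1,z_2,\ldots$, that is, by basis vectors of the domain, and put $z_0=0$.
\begin{itemize}
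\item A \emph{Jordan block} of size $k$ at $\lambda\in\C$ has $Az_j=\lambda Ez_j+Ez_{j-1}$ for $j\le k$.
\item A \emph{Jordan block} of size $k$ at $\infty$ has $Ez_1=0$ and $Ez_{j+1}=Az_j$ for $j<k$.
\item The \emph{column block} $C_\eps$, $\eps\ge0$, has size $\eps\times(\eps+1)$, with $Az_j=Ez_{j-1}$ for $j\le\eps+1$ and $Ez_{\eps+1}=0$. Its polynomial null vectors are the polynomial multiples of $\sum_{j=0}^\eps s^jz_{j+1}$.
\item The \emph{row block} $C_\eta^\top$, $\eta\ge0$, is the transpose of $C_\eta$.
\end{itemize}
Over $\R$, conjugate non-real blocks are merged into real Jordan blocks, but we always count blocks over $\C$. We list the column and row minimal indices as infinite sequences
\[
\eps_1\ge\eps_2\ge\cdots\quad\text{(continued by $0$)},\qquad
\eta_1\ge\eta_2\ge\cdots\quad\text{(continued by $-1$)}.
\]
The number of zero rows $C_0^\top$ is $r:=n-\rk[E,A]$. Pencils with the same $\ran\sm{E\\A}$ are equivalent up to zero columns $C_0$. They therefore share $\eps$, $\eta$, $r$ and the Jordan blocks, and we add or remove zero columns freely.

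A \emph{morphism} from $sE-A$ to $sE'-A'$ is a pair of matrices $(\Phi,\Psi)$ with $\Psi(sE-A)=(sE'-A')\Phi$. Factoring out the first column of a Jordan block at $0$ or of a column block, together with its image under $E$, \emph{shortens} the block: the size or index drops by one. The same holds for the first column of a Jordan block at $\infty$ or the last column of a column block, together with its image under $A$. Shortening $C_0$ gives the empty block $C_{-1}$.

\begin{lemma}\label{l:quot}
Let $K\subseteq\ker A$ be a subspace. The Kronecker form of the induced pencil from $\K^m/K$ to $\K^n/EK$ arises from that of $sE-A$ by shortening, once each, some of the column blocks and Jordan blocks at $0$. The same holds with $E$ and $A$ interchanged and $0$ replaced by $\infty$.
\end{lemma}
\begin{proof}
List the Jordan blocks at $0$ by increasing size, and then the column blocks by decreasing index. Their first columns $u_1,u_2,\ldots$ form a basis of $\ker A$. For $i<j$, send the $l$th column of block $i$ to the $l$th column of block $j$, or to zero if there is none. By the defining relations, this gives a morphism $\phi_{ij}$ that maps $u_i$ to $u_j$. Choose an echelon basis $u_i+\sum_{j>i}c_{ij}u_j$, $i\in I$, of $K$. The morphism ${\rm id}+\sum c_{ij}\phi_{ij}$ is unipotent, hence an automorphism of the pencil, and it maps the span of the $u_i$, $i\in I$, onto $K$. So we may assume that $K$ is this span, and the claim follows. For the last statement, consider $sA-E$.
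\end{proof}

For integer sequences with entries $\ge-1$ we write $\mu\preceq\eta$ if
\begin{equation}\label{dom}
\sum_{j:\ \mu_j\le d}(\mu_j+1)\ \le\sum_{j:\ \eta_j\le d}(\eta_j+1)\qquad\text{for all }d\ge0 .
\end{equation}
The next result is a variant, with shifted weights, of the criterion of {\sc Sz\'ant\'o} and {\sc Sz\"oll\H osi} \cite{SS} for embeddings of preinjective Kronecker modules. We prove it in the appendix.

\begin{proposition}\label{p:emb}
If $\mu\preceq\eta$, then there is a real morphism $(\Phi,\Psi)$ from $\bigoplus_jC_{\mu_j}$ to $\bigoplus_jC_{\eta_j}$ with injective $\Phi$.
\end{proposition}

\section{Preliminaries on linear relations}\label{s:rel}

A \emph{linear relation} in $\K^n$ is a subspace $\Mc\subseteq\K^n\times\K^n$. Its projections onto the two factors are $\dom\Mc$ and $\ran\Mc$, and
\begin{gather*}
\ker\Mc=\{x\mid(x,0)\in\Mc\},\qquad\mul\Mc=\{y\mid(0,y)\in\Mc\},\\
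\Dc\Lc=\{(x,f)\mid(x,y)\in\Lc\text{ and }(y,f)\in\Dc\text{ for some }y\}.
\end{gather*}
The relation $\Mc=\ran\sm{X\\Y}$ is \emph{dissipative}, \emph{skew-symmetric}, \emph{symmetric} or \emph{nonnegative} if $Y^*X$ has nonpositive Hermitian part, is skew-Hermitian, is Hermitian or is positive semi-definite, respectively. If in addition $\dim\Mc=n$, it is \emph{maximally dissipative}, \emph{skew-adjoint}, \emph{self-adjoint} or \emph{maximally nonnegative}. In all four cases $\dom\Mc\perp\mul\Mc$ and $\ran\Mc\perp\ker\Mc$, and these are pairs of orthogonal complements if $\dim\Mc=n$; see \cite[Sec.~3]{GHR}.

Let $n_\pm(H)$ be the number of positive and negative eigenvalues of a Hermitian matrix $H$. For symmetric $\Lc=\ran\sm{X\\Y}$, let $\kappa(\Lc):=n_-(Y^*X)$. This is the number of negative squares of the energy form $(x,y)\mapsto y^*x$ on $\Lc$. A self-adjoint relation has the form
\[
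\Lc=\{(Ly+u,y)\mid y\in\ran\Lc,\ u\in\ker\Lc\}
\]
with a Hermitian operator $L$ on $\ran\Lc$. The radical of its energy form is thus $\ker\Lc\times\mul\Lc$. As the form is nondegenerate modulo its radical,
\begin{equation}\label{pont}
\text{nonpositive subspaces of $\Lc/(\ker\Lc\times\mul\Lc)$ have dimension $\le\kappa(\Lc)$.}
\end{equation}

\section{Port-Hamiltonian formulation via multipliers}\label{s:mult}

A parameter $\theta\in\{1,2\}$ lets us treat \eqref{fac} and \eqref{mmw} together.

\begin{definition}
A \emph{factorization of type $2$} of $sE-A$ is a pair of a dissipative $\Dc$ and a symmetric $\Lc$ with \eqref{fac}. It is also \emph{of type $1$} if $\mul\Dc=\{0\}$.

For $Q\in\K^{n\times m}$ put $H=Q^*E$, $F=Q^*A$, $R=-(F+F^*)$ and
\[
K_0=\ker Q\cap\ker A,\qquad K_\infty=\ker Q\cap\ker E .
\]
We call $Q$ a \emph{multiplier of type $2$} if $\ker Q=K_0+K_\infty$ and
\begin{equation}\label{HR}
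H=H^*,\qquad R\ge0 .
\end{equation}
It is also \emph{of type $1$} if $\ker Q=K_0$. Its \emph{cost} and \emph{gap} are
\[
c(Q)=m-n_+(H)-\dim(\ker E+K_0),\qquad g(Q)=n-\rk Q-\dim(EK_0+AK_\infty).
\]
\end{definition}

Type, cost and gap are preserved under $(E,A,Q)\mapsto(SET,SAT,S^{-*}QT)$ for invertible $S,T$. Cost and gap are additive under direct sums. A maximally dissipative $\Dc$ with $\mul\Dc=\{0\}$ is the graph of a dissipative matrix. Hence \eqref{mmw} holds for some $D,Q$ if, and only if, there is a factorization of type $1$ with maximal $\Dc$. Indeed, given \eqref{mmw}, take $\Lc=\ran\sm{E\\Q}$. Conversely, choose $Q$ column by column from the definition of $\Dc\Lc$.

\begin{lemma}\label{l:toQ}
Let $(\Dc,\Lc)$ be a factorization of type $\theta$. After adjusting the zero columns of $sE-A$, there is a multiplier $Q$ of type $\theta$ with
\[
\ran\sm{E\\Q}\subseteq\Lc,\quad\ran\sm{Q\\A}\subseteq\Dc,\quad\ran Q=\ran\Lc\cap\dom\Dc,
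\]
$EK_0=\ker\Lc$ and $AK_\infty=\mul\Dc$. If $\theta=1$, then $K_\infty=\{0\}$.
\end{lemma}
\begin{proof}
Write $\{(x,y,f)\mid(x,y)\in\Lc,\ (y,f)\in\Dc\}$ as the range of a matrix with full column rank and block rows $\hat E,Q,\hat A$. Then $\ran\sm{\hat E\\\hat A}=\Dc\Lc$, so we may replace $(E,A)$ by $(\hat E,\hat A)$. The inclusions give \eqref{HR}. The triples with $y=0$ are exactly those with $x\in\ker\Lc$ and $f\in\mul\Dc$, which gives the remaining assertions.
\end{proof}

\begin{lemma}\label{l:fromQ}
Let $Q$ be a multiplier of type $\theta$, $\Lc_0=\ran\sm{E\\Q}$ and $\Dc_0=\ran\sm{Q\\A}$. There are a self-adjoint $\Lc\supseteq\Lc_0$ with $\kappa(\Lc)\le c(Q)$ and a maximally dissipative $\Dc\supseteq\Dc_0$ such that $(\Dc,\Lc_0)$ and $(\Dc_0,\Lc)$ are factorizations of type $\theta$. If $g(Q)=0$, then so is $(\Dc,\Lc)$. If $R=0$, then $\Dc$ is skew-adjoint.
\end{lemma}
\begin{proof}
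The elements of $\Dc_0\Lc_0$ are the pairs $(Ez,Az')$ with $z-z'=u+v$, $u\in K_0$, $v\in K_\infty$. Such a pair equals $(Ew,Aw)$ for $w=z-v$. Hence $\Dc_0\Lc_0=\ran\sm{E\\A}$. Moreover, $\ker\Lc_0=EK_0$ and $\mul\Dc_0=AK_\infty$, and the latter is trivial for $\theta=1$.

Let $Y=\ran Q$, and decompose orthogonally
\[
\K^n=Y\oplus Y'\oplus EK_0=Y\oplus Y''\oplus AK_\infty .
\]
Then $\Lc_0$ consists of the pairs $(L_1y+L_2y+u,y)$ and $\Dc_0$ of the pairs $(y,D_1y+D_2y+v)$, where $y\in Y$, $u\in EK_0$, $v\in AK_\infty$. Here $L_1$ is Hermitian on $Y$, $D_1$ is dissipative on $Y$, $L_2:Y\to Y'$ and $D_2:Y\to Y''$. Define $\Lc$ and $\Dc$ in the same way from the operators
\[
\begin{bmatrix}L_1&L_2^*\\L_2&tI\end{bmatrix}\text{ on }Y\oplus Y',\qquad
\begin{bmatrix}D_1&-D_2^*\\D_2&0\end{bmatrix}\text{ on }Y\oplus Y'',\qquad t>0.
\]
Both relations have dimension $n$, $\mul\Dc=\mul\Dc_0$, and $\Dc$ is skew-adjoint if $R=0$. Their elements with $y\in Y$ are exactly those of $\Lc_0$ and $\Dc_0$. Thus $\Dc\Lc_0=\Dc_0\Lc=\Dc_0\Lc_0$. If $g(Q)=0$, then $\ran\Lc\cap\dom\Dc=(EK_0+AK_\infty)^\perp=Y$, so also $\Dc\Lc=\Dc_0\Lc_0$.

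Finally, $\kappa(\Lc)=n_-(L_1-t^{-1}L_2^*L_2)$. This Schur complement vanishes on $\mul\Lc_0=Q\ker E$, and for large $t$ it has at least $n_+(L_1)=n_+(H)$ positive eigenvalues. Therefore $\kappa(\Lc)\le\dim Y-\dim Q\ker E-n_+(H)=c(Q)$.
\end{proof}

Fix a Kronecker decomposition over $\C$. Let $Z$ and $Z_0$ be the spaces spanned by the following columns, where $a_+=\max\{a,0\}$.
\[
\begin{array}{l|c|c}
\text{block}&Z&Z_0\\\hline
\text{column block}&\text{all}&\text{all}\\
\text{size $k$ at $\lambda$, $\re\lambda>0$}&\text{all}&\text{all}\\
\text{size $k$ at $\lambda\in\imath\R$}&\text{the first }\lfloor k/2\rfloor&\text{the first }k-1\\
\text{size $k$ at $\infty$}&\text{the first }\lceil k/2\rceil&\text{the first }(k-2)_+
\end{array}
\]

\begin{proposition}\label{p:chain}
Let $Q$ satisfy \eqref{HR}. Then $R$ vanishes on the columns of the column blocks, and $z^*Hz\le0$ for all $z\in Z$. If $H\ge0$, then $H$ and $F$ vanish on $Z_0$.
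\end{proposition}

The proof is in the appendix. Arguments of this kind are classical for matrices \cite{CS,MRR}, and similar computations for singular chains and chains at $\infty$ appear in \cite[Sec.~4]{MMW22}. We will also use that
\begin{equation}\label{null}
Hz=Fz=0\quad\Longrightarrow\quad Qz\in\ker E^*\cap\ker A^* .
\end{equation}
Indeed, $z^*Rz=0$ gives $Rz=0$ and hence $A^*Qz=F^*z=0$, while $E^*Qz=Hz$.

\section{Multipliers for Kronecker blocks}\label{s:con}

Let $\nu$ and $\delta_\theta$ be the sums of the following weights over all blocks of $sE-A$. Row blocks and Jordan blocks in the open left half-plane have weight zero.
\[
\begin{array}{l|c|c}
\text{block}&\nu&\delta_\theta\\\hline
\text{size $k$ at $\lambda$, $\re\lambda>0$}&k&k\\
\text{size $k$ at $\lambda\in\imath\R\setminus\{0\}$}&\lfloor k/2\rfloor&k-1\\
\text{size $k$ at $0$}&\lfloor(k-1)/2\rfloor&(k-2)_+\\
\text{size $k$ at $\infty$}&\lfloor(k-1)/2\rfloor&(k-1-\theta)_+\\
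C_\eps&0&(\eps+1-\theta)_+
\end{array}
\]
The Jordan structure is called \emph{mirror symmetric} if, for every $\lambda\in\C$, the blocks at $\lambda$ and $-\bar\lambda$ agree in number and size.

\begin{lemma}\label{l:reg}
A regular pencil has a multiplier of type $1$ with cost $\nu$ and gap $0$. If its Jordan structure is mirror symmetric, it has a multiplier of type $2$ with cost $\nu$, gap $0$ and $R=0$.
\end{lemma}
\begin{proof}
Consider $sI-J$ with $J$ having all eigenvalues in the open left half-plane, or all in the open right half-plane. The solution of $QJ+J^*Q=-I$ is positive or negative definite, respectively, and is a multiplier as required. In the mirror symmetric case we use instead $Q=\sm{0&I\\I&0}$ for $sI-\diag(J,-J^*)$.

For the other blocks, let $N$ be the $k\times k$ nilpotent upper Jordan block and $S$ the antidiagonal matrix with $S_{l,k+1-l}=(-1)^l$. Then $SN=-N^\top S$ and $S^\top=(-1)^{k+1}S$. For $k=2h-1$, let $\tilde S$ be antidiagonal with $\tilde S_{l,k+1-l}=(-1)^{l-h+1}$ for $l\le h$ and $(-1)^{l-h}$ for $l>h$. Then $\tilde SN$ is symmetric and $\tilde S+\tilde S^\top=-2e_he_h^\top$. With $\omega\in\R$, we choose $Q$ as follows.
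\[
\begin{array}{l|l|c|c|c}
\text{block}&k&Q&n_+(H)&\ker Q\\\hline
(s-\imath\omega)I-N&\text{odd}&\pm S&(k+1)/2&\{0\}\\
(s-\imath\omega)I-N,\ \omega\ne0&\text{even}&\imath S&k/2&\{0\}\\
sI-N&\text{even}&\pm SN&k/2&\ker A\\
sN-I&\text{even}&\pm S^\top&k/2&\{0\}\\
sN-I&\text{odd}&\pm(SN)^\top&(k-1)/2&\ker E\\
sN-I&\text{odd}&\tilde S^\top&(k-1)/2&\{0\}
\end{array}
\]
In each row, $H$ is Hermitian and supported on one antidiagonal. The sign is chosen so that its nonzero diagonal entry, if any, is positive, and this gives $n_+(H)$. The space $\ker E+K_0$ has dimension $0$ in the first two rows and $1$ in the others. Hence the cost is the weight $\nu$, and the gap is $0$. We have $R=0$ except in the last row, where $R\ge0$, and $Q$ is of type $1$ except in the fifth row.

For $\K=\R$ and $\omega\ne0$, replace each entry $a+\imath b$ of $E,A,Q$ by $\sm{a&-b\\b&a}$. This gives the real block at $\pm\imath\omega$ and doubles the cost.
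\end{proof}

\begin{definition}
A nonincreasing integer sequence $\mu$ with entries $\ge-1$ is \emph{$\theta$-admissible} for $sE-A$ if $\mu\preceq\eta$ and $\mu_j\le\eps_j\le\mu_j+\theta$ for all $j$. We then put
\[
\kappa_\mu:=\nu+\sum_j\max\{\mu_j,\ \eps_j-1,\ 0\}.
\]
\end{definition}

\begin{lemma}\label{l:sing}
Let $sE-A$ have no Jordan blocks, and let $\mu$ be $\theta$-admissible. After adjusting the zero columns, there is a multiplier of type $\theta$ with $R=0$ and cost at most $\kappa_\mu$. If $\mu=\eta$, its gap is $0$.
\end{lemma}
\begin{proof}
Let $sE_c-A_c=\bigoplus_{j\le p}C_{\eps_j}$, where $\eps_j=0$ and $\mu_j=-1$ for $j>p$. Let $sE_r-A_r$ be the sum of the row blocks, with $m_r$ columns. As in \cite[Ex.~6.7]{GHR}, we represent a row block of index $k$ by $(sI_{k+1}-N+N^\top)\sm{I_k\\0}$. This pencil has full column rank at every point of $\C\cup\{\infty\}$, so it is equivalent to $C_k^\top$. Then $Q_r:=E_r$ satisfies $Q_r^*E_r=I$, and $Q_r^*A_r$ is skew-Hermitian.

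In $C_{\eps_j}$, factor out the first column if $\mu_j<\eps_j$, and also the last one if $\mu_j=\eps_j-2$. This is a morphism onto $\bigoplus C_{\mu_j}$. The pencil $sE_r^*+A_r^*$ is equivalent to $\bigoplus C_{\eta_j}$. By Proposition~\ref{p:emb} we thus obtain $\Phi,\Psi$ with
\[
E_r^*\Phi=\Psi E_c,\qquad A_r^*\Phi=-\Psi A_c,
\]
such that $\ker\Phi$ is spanned by the removed columns. For $E=\diag(E_c,E_r)$, $A=\diag(A_c,A_r)$ and $Q=\sm{0&\Psi^*\\\Phi&Q_r}$, the matrices
\[
H=\begin{bmatrix}0&\Phi^*E_r\\\Psi E_c&I\end{bmatrix},\qquad
F=\begin{bmatrix}0&\Phi^*A_r\\\Psi A_c&Q_r^*A_r\end{bmatrix}
\]
are Hermitian and skew-Hermitian, respectively. Let $Q\sm{u\\v}=0$. Then $\Psi^*v=0$, and $H=E^*Q$ gives $v=-\Psi E_cu$, so $v=0$. Hence $\ker Q=\ker\Phi\times\{0\}$. First columns lie in $\ker A$ and last columns in $\ker E$, so $Q$ is a multiplier of type $\theta$.

We have $n_+(H)\ge m_r$, and the columns of $C_{\eps_j}$ span a space of dimension $\max\{\mu_j,\eps_j-1,0\}$ modulo $\ker E+K_0$. Thus $c(Q)\le\kappa_\mu$. Finally,
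\begin{gather*}
n=\sum\eps_j+\sum(\eta_j+1),\qquad\rk Q=\sum(\mu_j+1)+\sum(\eta_j)_+,\\
\dim(EK_0+AK_\infty)=\sum\bigl(\eps_j-(\mu_j)_+\bigr),
\end{gather*}
so $g(Q)=0$ if $\mu=\eta$.
\end{proof}

\section{Kronecker form of port-Hamiltonian pencils}\label{s:main}

We first classify the pencils without any sign condition on $\Lc$.

\begin{theorem}\label{t:main}
Let $sE-A\in\K[s]^{n\times m}$ and $\theta\in\{1,2\}$.
\begin{enumerate}
\item[(a)] A factorization of type $\theta$ exists if, and only if, there is a $\theta$-admissible sequence. In this case one can choose $\Dc$ maximally dissipative or, alternatively, $\Lc$ self-adjoint. Among the factorizations of type $\theta$ with self-adjoint $\Lc$, the least value of $\kappa(\Lc)$ is the minimum of $\kappa_\mu$ over all $\theta$-admissible $\mu$.
\item[(b)] A factorization of type $\theta$ with maximally dissipative $\Dc$ and self-adjoint $\Lc$ exists if, and only if,
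\begin{equation}\label{inter}
\eta_j\le\eps_j\le\eta_j+\theta\qquad\text{for all }j .
\end{equation}
Among these factorizations, the least value of $\kappa(\Lc)$ is
\[
\kappa_\eta=\nu+\sum_j\max\{\eta_j,\ \eps_j-1,\ 0\}.
\]
\item[(c)] A factorization with skew-adjoint $\Dc$ and self-adjoint $\Lc$ exists if, and only if, \eqref{inter} holds with $\theta=2$ and the Jordan structure is mirror symmetric. The least value of $\kappa(\Lc)$ is again $\kappa_\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: Sufficiency.} Let $\mu$ be $\theta$-admissible. The direct sum of the multipliers from Lemmas~\ref{l:reg} and~\ref{l:sing} has type $\theta$ and cost at most $\kappa_\mu$. Condition \eqref{inter} says that $\mu=\eta$ is admissible, and for this choice the gap is $0$. Under the conditions in (c) we can also achieve $R=0$. Lemma~\ref{l:fromQ} now gives all existence statements and the upper bounds for the least value of $\kappa(\Lc)$.

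\emph{Step 2: Every factorization yields an admissible sequence.} Let $(\Dc,\Lc)$ be of type $\theta$, and take $Q$ from Lemma~\ref{l:toQ}. Consider the induced pencils
\[
sE'-A':\K^m/K_0\to\K^n/EK_0,\qquad
sE''-A'':\K^m/\ker Q\to\K^n/(EK_0+AK_\infty),
\]
where we identify quotients with orthogonal complements. Since $\ran Q$ is orthogonal to $\ker\Lc+\mul\Dc=EK_0+AK_\infty$, the restrictions $Q'$ and $Q''$ of $Q$ satisfy \eqref{HR} for these pencils. The map $Q''$ is injective.

Let $\eps'$ and $\mu$ be the column indices of the two pencils, in nonincreasing order and continued by $-1$. Apply Lemma~\ref{l:quot} first to $K_0$ and then to the image of $K_\infty$. Both pencils have the row indices $\eta$ and the same Jordan blocks at $\lambda\ne0,\infty$ as $sE-A$. Since sorting preserves termwise inequalities,
\begin{equation}\label{steps}
\eps_j-1\le\eps_j'\le\eps_j,\qquad\eps'_j-1\le\mu_j\le\eps'_j .
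\end{equation}
For $\theta=1$ we have $K_\infty=\{0\}$, so $\mu=\eps'$.

It remains to show $\mu\preceq\eta$. Let $z(s)=\sum_{l=0}^{\mu_j}s^lz_{l+1}$ be the null vector of a column block of $sE''-A''$ with $\mu_j\le d$. Proposition~\ref{p:chain} gives $R''z(s)=0$, hence
\[
(sE''^*+A''^*)\,Q''z(s)=(sH''+F''^*)z(s)=(sH''-F'')z(s)=0 .
\]
The pencil $sE''^*+A''^*$ has the column indices $\eta$. The coefficients of its null vectors of degree at most $d$ lie in the span of the columns of its blocks with $\eta_i\le d$. This space has dimension $\sum_{\eta_i\le d}(\eta_i+1)$, and it contains the images under $Q''$ of all columns of the blocks with $\mu_j\le d$. As $Q''$ is injective, \eqref{dom} follows.

\emph{Step 3: If $\Lc$ is self-adjoint, then $\kappa(\Lc)\ge\kappa_\mu$ for this $\mu$.} After complexification, let $Z$ be the space of Proposition~\ref{p:chain} for $sE'-A'$. The pairs $(Ez,Qz)$, $z\in Z$, form a nonpositive subspace of $\Lc$. Such a pair lies in $\ker\Lc\times\mul\Lc$ only if $Ez\in EK_0$, that is, $E'z=0$. By \eqref{pont},
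\[
\kappa(\Lc)\ge\dim Z-\dim\ker E' .
\]
A column block contributes $\eps_j'\ge\max\{\mu_j,\eps_j-1\}$ to the right-hand side, by \eqref{steps}. A block of $sE-A$ of size $k$ at $0$ has size at least $k-1$ in $sE'-A'$, so it contributes at least $\lfloor(k-1)/2\rfloor$. A block at $\infty$ is unchanged and contributes $\lceil k/2\rceil-1=\lfloor(k-1)/2\rfloor$. All other blocks contribute their weight $\nu$. This completes the proof of (a).

\emph{Step 4: Maximal factors.} Let $\Dc$ be maximally dissipative and $\Lc$ self-adjoint. Then $\ran Q=\ran\Lc\cap\dom\Dc=(EK_0+AK_\infty)^\perp$. So $Q''$ is bijective, and $sE''-A''$ is equivalent to $sH''-F''$. The pencil $sH''-F''^*$ has the column indices $\eta$ and the row indices $\mu$, and the identity matrix satisfies \eqref{HR} for it. The argument of Step~2 therefore gives $\eta\preceq\mu$. Thus equality holds in \eqref{dom} for all $d$, which means $\mu=\eta$. Together with Step~3 this proves (b).

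If $\Dc$ is skew-adjoint, then $G(s)=sH''-F''$ satisfies $G(-\bar s)^*=-G(s)$. Its Jordan structure is mirror symmetric, and hence so is that of $sE-A$. This proves (c).
\end{proof}

\begin{remark}
No search over $\mu$ is needed in (a). Put $\mu_j=-1$ whenever $\eps_j<\theta$. For the other $j$, in decreasing order, let $\mu_j$ be the least $d\ge\max\{\eps_j-\theta,\mu_{j+1}\}$ with
\[
d+1+\sum_{i>j}(\mu_i+1)\le\sum_{\eta_i\le d}(\eta_i+1).
\]
By induction, this sequence is termwise at most every admissible one. So an admissible sequence exists if, and only if, the recursion succeeds with $\mu_j\le\eps_j$ for all $j$, and then its output minimizes $\kappa_\mu$.
\end{remark}

The case $\kappa=0$ of the following bounds is the description of the Kronecker form in \cite[Thm.~6.6]{GHR}.

\begin{corollary}
Let \eqref{fac} hold with maximally dissipative $\Dc$ and self-adjoint $\Lc$, and let $\kappa=\kappa(\Lc)$. Then:
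\begin{enumerate}
\item[(a)] at most $\kappa$ eigenvalues, counted with multiplicity, have positive real part;
\item[(b)] the Jordan blocks have size at most $2\kappa+1$ on $\imath\R\setminus\{0\}$, and at most $2\kappa+2$ at $0$ and $\infty$;
\item[(c)] the column minimal indices are at most $\kappa+1$, and the row minimal indices are at most $\kappa$.
\end{enumerate}
For $\K=\C$, each bound is attained for every $\kappa$. Conversely, every pencil satisfying (a)--(c) with $\kappa=0$ has a factorization with maximally dissipative $\Dc$ and maximally nonnegative $\Lc$.
\end{corollary}
\begin{proof}
The bounds follow from $\kappa_\eta\le\kappa$. For sharpness, apply Theorem~\ref{t:main}(b) to a single Jordan block and to $C_{\kappa+1}\oplus C_\kappa^\top$. For $\kappa=0$, conditions (a)--(c) give $\kappa_\eta=0$ and \eqref{inter} with $\theta=2$.
\end{proof}

We now keep nonnegativity and drop maximality. Then zero rows can compensate for blocks that are otherwise forbidden, and the weights $\delta_\theta$ say exactly how many are needed.

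\begin{theorem}\label{t:pos}
Let $sE-A\in\K[s]^{n\times m}$ and $\theta\in\{1,2\}$.
\begin{enumerate}
\item[(a)] A factorization of type $\theta$ with nonnegative $\Lc$ exists if, and only if,
\[
\delta_\theta\le n-\rk[E,A].
\]
In this case $\Dc$ can be chosen maximally dissipative. In particular, \eqref{mmw} holds for some $D,Q$ with $Q^*E\ge0$ if, and only if, $\delta_1\le n-\rk[E,A]$.
\item[(b)] A factorization of type $\theta$ with maximally nonnegative $\Lc$ exists if, and only if, $\nu=0$, $\eps_1\le1$ and, in the case $\theta=1$, at most $n-\rk[E,A]$ column indices equal one.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W=\ker A$ for $\theta=1$ and $W=\ker E+\ker A$ for $\theta=2$. Both $Z_0$ and $W$ are spanned by columns of the Kronecker decomposition, and counting them block by block gives
\[
\dim Z_0-\dim(Z_0\cap W)=\delta_\theta .
\]
Given a factorization as in (a), take $Q$ from Lemma~\ref{l:toQ}. Then $H\ge0$ and $\ker Q\subseteq W$. By Proposition~\ref{p:chain} and \eqref{null}, $Q$ maps $Z_0$ into $\ker E^*\cap\ker A^*$, which has dimension $r$. Hence $\delta_\theta\le r$.

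Conversely, let $\delta_\theta\le r$, and let the pencil be in Kronecker form with the zero rows at the bottom. On the other blocks, define a block diagonal $Q_1$ as follows.
\begin{itemize}
\item On column blocks and on Jordan blocks with $\re\lambda>0$, take $0$.
\item On Jordan blocks with $\re\lambda<0$, take the positive definite multiplier of Lemma~\ref{l:reg}. On row blocks, take $Q_r$ from the proof of Lemma~\ref{l:sing}.
\item On $(s-\imath\omega)I-N$, take $e_ke_k^\top$, or its real form if $\K=\R$ and $\omega\neq0$.
\item On $sN-I$, take $-1$ if $k=1$, and $\diag\bigl(0,\sm{0&1\\-1&0}\bigr)$ if $k\ge2$.
\end{itemize}
In each case $H\ge0$ and $R\ge0$, and altogether $\ker Q_1=Z_0$. For $\K=\R$ we use here the real points of $Z_0$, which is invariant under conjugation. Since $\delta_\theta\le r$, there is $Q_2\in\K^{r\times m}$ with $Z_0\cap\ker Q_2=Z_0\cap W$. Placing $Q_2$ in the zero rows changes neither $H$ nor $F$. So $Q=\sm{Q_1\\Q_2}$ satisfies \eqref{HR} and $H\ge0$. Its kernel $Z_0\cap W$ is spanned by columns in $\ker A$ and, if $\theta=2$, columns in $\ker E$. Thus $Q$ is a multiplier of type $\theta$, and the pair $(\Dc,\Lc_0)$ of Lemma~\ref{l:fromQ} proves (a).

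By Theorem~\ref{t:main}(a), the factorization in (b) exists if, and only if, $\nu=0$, $\eps_1\le1$ and some admissible $\mu$ has $\mu_1\le0$. For $\theta=2$ one can then take all $\mu_j=-1$. For $\theta=1$ the smallest candidate is $\mu_j=\eps_j-1$, and $\mu\preceq\eta$ means that at most $r$ of the $\eps_j$ equal one.
\end{proof}

\begin{example}
Every pencil with $\eps_1\le1$, in particular every regular one, has a factorization, since the constant sequence $-1$ is $2$-admissible.

Now let $sE-A$ consist of $C_3$ and $r$ zero rows. For $r\le1$ there is no factorization at all. For $r\ge2$ there is one with nonnegative $\Lc$. A self-adjoint $\Lc$ is also possible then, and the least number of negative squares is two. The form \eqref{mmw} exists if, and only if, $r\ge3$. The two factors are never both maximal.
\end{example}

\begin{remark}
We compare with earlier statements.
\begin{enumerate}
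\item[(i)] For $\theta=1$, $n=m$ and $\kappa_\eta=0$, the conditions of Theorem~\ref{t:main}(b) are those of \cite[Thm.~3.1(i)]{MMW22}. Theorem~\ref{t:pos}(a) removes the regularity of $sE-Q$ assumed there, which is the case considered in \cite{Dr}.
\item[(ii)] For regular pencils, $\delta_2=0$ is the conclusion of \cite[Prop.~6.3(a),(b)]{GHR}. By Theorem~\ref{t:pos}(a), it is necessary and sufficient for every pencil with $\rk[E,A]=n$.
\item[(iii)] The pairing $\eps_j=\eta_j+1$ found in \cite{RW} is one of the three pairings allowed by Theorem~\ref{t:main}(c).
\item[(iv)] In \cite[Ex.~6.9]{GHR} it is asserted that $E=\sm{1&0\\1&0}$, $A=-I$ admits no representation \eqref{mmw} with $Q^*E\ge0$. However, $\delta_1=0$, and $Q=\sm{1&-1\\1&1}$, $D=-Q^{-1}$ is such a representation.
\end{enumerate}
\end{remark}

We do not determine the least $\kappa(\Lc)$ over all symmetric, not necessarily self-adjoint, $\Lc$ when this number is positive. The last example shows that, unlike the quantities above, it depends on whether eigenvalues coincide.

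\begin{example}
Let $sE-A=\diag\bigl(s-1,\,s-a,\,\sm{s\\-1}\bigr)$. For $a=2$,
\[
Q^\top=\sm{0&0&1&-1\\0&0&1&-2\\1&1&0&0}
\]
defines an injective multiplier with $n_-(H)=1$, so $\kappa(\Lc_0)=1$. For $a=1$, every factorization has $\kappa(\Lc)\ge2$. Otherwise the multiplier of Lemma~\ref{l:toQ} has $n_-(H)\le1$. The two columns belonging to the eigenvalue $1$ span a nonpositive space, which then contains some $z\ne0$ with $Hz=0$, and hence $Fz=0$. By \eqref{null} and $r=0$, we get $z\in\ker Q\subseteq\ker E+\ker A$, a contradiction.
\end{example}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:emb}]
\emph{Step 1: Construction.} Arrange the blocks of each sum by increasing size, and number their columns consecutively by $1,\ldots,M$ and $1,\ldots,M'$. The blocks $C_{\mu_j}$ become intervals $I$, and the blocks $C_{\eta_j}$ become intervals $J$. By \eqref{dom}, $M\le M'$ and $|J|\le|I|$ whenever $J$ meets $I$. Indeed, a position in a block of index $d$ of the first sum is at most the left-hand side of \eqref{dom}, so in the second sum it lies in a block of index at most $d$. In particular, each $J$ meets at most two of the intervals $I$.

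If $J$ meets $I$, translate $J$ by the least amount that moves it into $I$. Map the columns in this translate, in order, onto the columns in $J$, and map the other columns of $I$ to zero. This is a morphism, since it arises from repeated shortening at the two ends. Let $(\Phi,\Psi)$ be the sum of all these morphisms.

\emph{Step 2: Injectivity.} Let $\Phi x=0$ with $x=(x_1,\ldots,x_M)$. If $J$ meets only one $I$, then $x$ vanishes on the translate of $J$, which contains $I\cap J$.

Otherwise $J$ meets consecutive intervals $I$ and $I^+$. With $b=\max I$ and $\ell=|J|$, the rows of $\Phi$ in $J$ give
\[
x_t+x_{t+\ell}=0\qquad\text{for }b-\ell<t\le b .
\]
Call the positions in $J\cap I$ \emph{forward} and those in $J\cap I^+$ \emph{backward}. We have seen that $x$ vanishes at all positions that are neither. If $t$ is forward, then $x_t=-x_{t+\ell}$, and $t+\ell\in I^+\setminus J$ is not backward. Downward induction gives $x_t=0$ for all forward $t$. If $t$ is backward, then $x_t=-x_{t-\ell}$, and $t-\ell\in I\setminus J$ is not forward. Upward induction gives $x_t=0$ for all backward $t$.
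\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:chain}]
The columns of a Jordan block at $\lambda\in\C$ form a \emph{chain at $\lambda$}, meaning $Fz_j=\lambda Hz_j+Hz_{j-1}$. The columns of a column block, continued by zeros, form a chain at $0$ of infinite length. For chains $z$ at $\lambda$ and $w$ at $\lambda'$, of lengths $k$ and $k'$,
\begin{equation}\label{fin}
-w_l^*Rz_j=(\lambda+\bar\lambda')w_l^*Hz_j+w_l^*Hz_{j-1}+w_{l-1}^*Hz_j .
\end{equation}
A chain at $\infty$ satisfies $Hz_1=0$ and $Hz_{j+1}=Fz_j$. For two such chains,
\begin{equation}\label{inf}
-w_l^*Rz_j=w_l^*Hz_{j+1}+w_{l+1}^*Hz_j\qquad(j<k,\ l<k').
\end{equation}
Since $R\ge0$, $z^*Rz=0$ implies $Rz=0$. We call the columns spanning $Z$ \emph{selected}.

\emph{Step 1: $\lambda\in\imath\R$.} Let $\lambda'=\lambda$ and suppose $Rz_1=\dots=Rz_i=0$. Repeated use of \eqref{fin} gives
\begin{equation}\label{slide}
w_l^*Hz_i=-w_{l+1}^*Hz_{i-1}=\dots=\pm w_{l+i}^*Hz_0=0\qquad\text{if }l+i\le k'.
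\end{equation}
Take $w=z$ and $l=i+1$. Then \eqref{fin} gives $z_{i+1}^*Rz_{i+1}=-2\re z_{i+1}^*Hz_i=0$, provided $2i+1\le k$. By induction, $R$ vanishes on all selected columns of $z$. In particular, it vanishes on the column blocks.

By \eqref{slide}, the selected columns of $z$ are $H$-orthogonal to those of every chain at $\lambda$ with $k'\ge k$, including $z$ itself. If $\lambda'\ne\lambda$ and $\re\lambda'\ge0$, then $\lambda+\bar\lambda'\ne0$. In this case \eqref{fin} gives $w_l^*Hz_j=0$ for selected $z_j$ by induction on $l+j$.

\emph{Step 2: $\lambda=\infty$.} Let $w$ be a chain at $\infty$, and suppose $j\le k$ and $Rz_i=0$ for $i<j$. By \eqref{inf},
\begin{equation}\label{slide2}
w_l^*Hz_j=\pm w_{l+j-1}^*Hz_1=0\qquad\text{if }l+j-1\le k'.
\end{equation}
Take $w=z$ and $l=j+1$. Then \eqref{inf} gives $Rz_j=0$ if $2j\le k$. By induction, $Rz_j=0$ for $j\le\lfloor k/2\rfloor$. So \eqref{slide2} applies to all selected $z_j$ and $w_l$ if $k\le k'$. For a chain $w$ at $\lambda'\in\C$ and selected $z_j$ with $j\ge2$,
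\[
w_l^*Hz_j=w_l^*Fz_{j-1}=-(Fw_l)^*z_{j-1}=-(\lambda'w_l+w_{l-1})^*Hz_{j-1},
\]
and this vanishes by induction on $j$.

\emph{Step 3: $\re\lambda>0$.} Collect all columns of these blocks in a matrix $U$. Then $FU=HUJ$, where all eigenvalues of $J$ have positive real part. The matrix $X=U^*HU$ solves $XJ+J^*X=-U^*RU$, so
\[
X=-\int_0^\infty e^{-tJ^*}U^*RU\,e^{-tJ}\,{\rm d}t\le0 .
\]
By Steps~1 and~2, all other selected columns are $H$-orthogonal to $Z$. Thus $H$ is nonpositive on $Z$.

\emph{Step 4: $H\ge0$.} Step~3 gives $HU=0$, and hence $FU=0$.

Let $z$ be a chain at $\lambda\in\imath\R$ with $Hz_{j-1}=0$ and $j<k$. Then \eqref{fin} with $w=z$ gives $Rz_j=0$ for $l=j$, and then $z_j^*Hz_j=0$ for $l=j+1$. By induction, $Hz_j=Fz_j=0$ for all $j<k$.

Let $z$ be a chain at $\infty$ with $Hz_j=0$ and $j\le k-2$. In the same way, \eqref{inf} gives $Rz_j=0$ and then $z_{j+1}^*Hz_{j+1}=0$. So $Fz_j=Hz_{j+1}=0$, and induction completes the proof.
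\end{proof}

\end{document}
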